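# Exact Stationary States of Quantum Brownian Motion with Strong Inhomogeneous Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a trapped particle coupled to a bosonic bath through a power $x^n$ of its position, $n\ge2$, without the Born, Markov or Gaussian approximations. For any spectral density with finite reorganization energy, we identify an energy $\epsilon$ that controls the reduced equilibrium state. We prove that once $\epsilon$ exceeds the temperature and the trap frequency, the position variance is of order $1/m\epsilon$ and the uncertainty product is bounded. We then determine the state, with error bounds, in two limits. At strong damping it becomes pure and Wigner negative at any temperature, so the known ultrastrong-coupling formula fails for these couplings. At large cutoff it becomes a universal mixed, non-Gaussian state. For quadratic coupling the uncertainty product tends respectively to about $1.03$ and to exactly $\sqrt2$ times the Heisenberg minimum, and the squeezing grows without bound.

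## I. Introduction

Quantum Brownian motion in a harmonic trap is exactly solvable when the coupling to the bath is linear [1,2]. Much less is known when the coupling is a nonlinear function of position, so that damping and diffusion vary in space [3]. Three open points motivate this paper.

First, Massignan, Lampo, Wehr and Lewenstein [4] derived the Born-Markov master equation for this problem and solved the quadratic case in a Gaussian approximation. They found cooling and, at low temperature, squeezing. Their solution violates the Heisenberg principle at large cutoff, and they took the onset of the violation as an estimate of the attainable squeezing. A Lindblad modification [5] restores positivity, but its Gaussian solution fails at strong damping. Recent treatments [6,7] still rest on perturbation theory or on approximate master equations.

Second, Cresser and Anders [8] showed that at ultrastrong coupling the equilibrium state is the Gibbs state of the system Hamiltonian projected on the eigenspaces of the coupling operator. Kumar and Ghosh [9] argue that this holds for both discrete and continuous systems. For the coupling $x$ it gives a position-diagonal state of thermal width [10]. Since $x^3$ has the same spectral projections as $x$, the formula predicts the same limit for it. We will see that the true limit is entirely different.

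Third, Ref. [4] raised the question of the small-mass limit. It was treated in Ref. [11], but with $\hbar$ and the inverse cutoff vanishing together with the mass.

Section II introduces the model and Section III bounds its free energy. Section IV contains the main results, which Section V makes explicit for quadratic coupling. Section VI concerns dynamics. Technical estimates are proved in the Appendices.

Beyond the works above, we provide: i) two-sided bounds on the exact variances, uniform in the spectral density; ii) the exact limiting states at strong damping and at large cutoff; iii) the stability of these states under the exact evolution.

Several tools are borrowed. Our trial state is of the Silbey-Harris type [12]. The strong damping limit is analogous to Pekar's limit for the polaron ground state, where lower bounds come from completing squares in collective modes [13,14], and where convergence of states is known [15]. The limiting operator is known from the theory of vanishing magnetic fields [16–18]. The main new technical step is Eq. (9), which reduces the whole bath to one mode at any temperature.

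## II. Caldeira-Leggett model and its stationary state

### A. Caldeira-Leggett model

We set $\hbar=k_B=1$ and $\beta=1/T$. The model of Ref. [4] can be written as

$$
H=H_{\rm sys}+\sum_k\omega_k\,(b_k-g_kf)^\dagger(b_k-g_kf),\qquad H_{\rm sys}=\frac{p^2}{2m}+\frac{m\Omega^2x^2}{2}.\tag{1}
$$

We take $f=x^n/a^{n-1}$ with an integer $n\ge2$, and real $g_k$. The spectral density is $J(\omega)=\sum_k\omega_k^2g_k^2\,\delta(\omega-\omega_k)$. Equation (1) includes the standard counterterm $\lambda f^2$, where $\lambda=\int d\omega\,J/\omega$. Our only assumption on the bath is $0<\lambda<\infty$.

The Gibbs state of $H$ is an exact stationary state. We study its reduction $\rho\propto{\rm Tr}_B\,e^{-\beta H}$ and the normalized variances of Ref. [4],

$$
\delta_x^2=2m\Omega\langle x^2\rangle,\qquad \delta_p^2=2\langle p^2\rangle/m\Omega .\tag{2}
$$

The Heisenberg principle reads $\delta_x\delta_p\ge1$, and squeezing means $\delta_x<1$.

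We work with an arbitrary finite number of modes. Appendix A passes to continuous $J$. Throughout, $c$ and $C$ denote positive constants that may change from line to line and **depend only on $n$**.

### B. Self-consistent energy scale

Define an energy $\epsilon$ and a length $\ell=(2m\epsilon)^{-1/2}$ by

$$
\Big(\frac{n\ell^n}{a^{n-1}}\Big)^2I(\epsilon)=1,\qquad I(\epsilon)=\int_0^\infty\frac{J(\omega)\,d\omega}{\omega(\omega+\epsilon)}.\tag{3}
$$

The left side of the first equation decreases from $\infty$ to $0$ as $\epsilon$ grows, so the solution is unique. Let

$$
r=-\epsilon I'(\epsilon)/I(\epsilon)\in(0,1),\qquad\sigma=\sqrt{1-r}.\tag{4}
$$

The bath is slow on the scale $\epsilon$ when $r\approx1$, and fast when $r\approx0$.

Put $q=x/\ell$ and $P=\ell p$. In derivations we measure all energies, including $T$, in units of $\epsilon$, and absorb $n\ell^n/a^{n-1}$ into $g_k$. Then $H_{\rm sys}=P^2+\Omega^2q^2/4$ and $f=q^n/n$. By Eqs. (3) and (4), the numbers $u_k=g_k\omega_k/(1+\omega_k)$ satisfy

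$$
\sum_ku_kg_k=1,\qquad\sum_ku_k^2=\sigma^2,\qquad\sum_k\frac{u_k^2}{\omega_k}=\sum_k\omega_k(g_k-u_k)^2=r.\tag{5}
$$

They define a collective bosonic mode $b$ and its displaced version $B$:

$$
b=\frac1\sigma\sum_ku_kb_k,\qquad B=\sum_ku_k(b_k-g_kf)=\sigma b-f.\tag{6}
$$

## III. Bounds on the free energy

Let $Z_B$ be the partition function of the free bath. For a perturbation $A$, and a state $\varrho$ of particle and bath with entropy $S(\varrho)$, define

$$
e^{-\beta F[A]}=\frac{{\rm Tr}\,e^{-\beta(H+A)}}{Z_B},\qquad\Phi(\varrho)={\rm Tr}\,\varrho H-TS(\varrho)+T\log Z_B .
$$

Sums of operators are understood as sums of quadratic forms. The Gibbs variational principle gives

$$
\langle K\rangle_\varrho\le\Phi(\varrho)-F[-K].\tag{7}
$$

In equilibrium $\Phi=F[0]$. We will choose $K\ge0$ vanishing only on the expected limiting state, and show that the right side is small.

### A. Upper bound

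Take a smooth, rapidly decaying wave function $\varphi$ and the thermal state of the free bath. Apply to their product the unitary $\exp\sum_ks_k(q)(b_k^\dagger-b_k)$, with

$$
s_k=u_kf+(g_k-u_k)\langle f\rangle_\varphi .
$$

The entropy is unchanged. In the Hamiltonian, the transformation amounts to

$$
P\to P-if'\sum_ku_k(b_k^\dagger-b_k),\qquad b_k-g_kf\to b_k-(g_k-u_k)(f-\langle f\rangle_\varphi).
$$

Terms linear in the bath operators average to zero, and $\langle b_k^\dagger b_k\rangle\le T/\omega_k$. Equation (5) then yields

$$
F[0]\le\Phi\le\Big\langle P^2+(\sigma^2+2rT)f'^2+\frac{\Omega^2q^2}{4}\Big\rangle_\varphi+r\,{\rm Var}_\varphi f .\tag{8}
$$

### B. Lower bound: reduction to one mode

Let $0<\theta<1$. Let $A$ act on the particle and on the mode $b$, with form bound less than one relative to $P^2+(\theta/r)B^\dagger B$. We claim that

$$
e^{-\beta F[A]}\le\min\Big\{\frac1{1-\theta},\frac{\beta\sigma^2}{r}\Big\}\ {\rm Tr}_{S,b}\ e^{-\beta[P^2+(\theta/r)B^\dagger B+A]},\tag{9}
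$$

where the trace runs over the particle and this single mode.

To prove it, let $\omega$ be the diagonal matrix of bath frequencies and set $\omega'=\omega-(\theta/r)uu^T$. By Eq. (5) and the formulas for rank-one perturbations,

$$
0<\omega'\le\omega,\qquad\det\omega'=(1-\theta)\det\omega,\qquad u^T\omega'^{-1}u=\frac r{1-\theta}.
$$

We have $H+A=h+H'$, where $h$ is the operator in square brackets in Eq. (9) and

$$
H'=\frac{\Omega^2q^2}{4}+\sum_{j,k}\omega'_{jk}(b_j-g_jf)^\dagger(b_k-g_kf).
$$

The Golden-Thompson inequality, valid for operators bounded below [19], gives ${\rm Tr}\,e^{-\beta(h+H')}\le{\rm Tr}\,e^{-\beta h}e^{-\beta H'}$. It remains to bound the norm of the partial trace of $e^{-\beta H'}$ over the modes orthogonal to $b$.

At each $q$, the operator $e^{-\beta H'}$ is a displaced Gaussian state multiplied by a number no larger than $Z'=\det(1-e^{-\beta\omega'})^{-1}$. The ordered eigenvalues obey $\omega_j'\le\omega_j$, and $(1-e^{-z})/z$ is decreasing. Hence

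$$
\frac{Z'}{Z_B}\le\frac{\det\omega}{\det\omega'}=\frac1{1-\theta}.
$$

Restricted to the mode $b$, the Gaussian state is a displaced thermal state. Its largest eigenvalue is $1/(1+\bar n)$, where

$$
1+\bar n=\frac{u^T(1-e^{-\beta\omega'})^{-1}u}{\sigma^2}\ge\max\Big\{1,\frac{rT}{(1-\theta)\sigma^2}\Big\}.
$$

The last two bounds prove Eq. (9).

### C. Reduction to a static field

Write $\sigma b=X+iY$ with $X,Y$ Hermitian, so that $[X,Y]=i\sigma^2/2$. Then

$$
P^2+B^\dagger B=Q(X)+Y^2-\frac{\sigma^2}2,\qquad Q(\alpha)=P^2+\Big(\frac{q^n}n-\alpha\Big)^2 .
$$

Here $Q(\alpha)$ is the generalized Montgomery operator [16]. In the $X$ representation, $e^{-\beta Y^2}$ has the constant diagonal $1/(\sigma^2\sqrt{\pi\beta})$. If $A$ acts on the particle alone, a second use of Golden-Thompson gives

$$
{\rm Tr}_{S,b}\,e^{-\beta(P^2+B^\dagger B+A)}\le\frac{e^{\beta\sigma^2/2}}{\sigma^2\sqrt{\pi\beta}}\int d\alpha\ {\rm Tr}_S\,e^{-\beta[Q(\alpha)+A]}.\tag{10}
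$$

Now choose $\theta=r$ in Eq. (9). For $\beta\ge1$ the minimum there is at most $4\beta\sigma^2$: use its second entry if $r\ge1/2$ and its first otherwise. Therefore

$$
e^{-\beta F[A]}\le4\sqrt{\beta/\pi}\ e^{\beta\sigma^2/2}\int d\alpha\ {\rm Tr}_S\,e^{-\beta[Q(\alpha)+A]}.\tag{11}
$$

## IV. Stationary solutions

In this Section we assume $T\le\epsilon$ and $\Omega\le\epsilon$.

### A. General case

*For every spectral density,*

$$
\langle P^2\rangle\le C,\qquad\langle e^{c|q|}\rangle\le C,\tag{12}
$$

*and consequently*

$$
c\,\frac\Omega\epsilon\le\delta_x^2\le C\,\frac\Omega\epsilon,\qquad1\le\delta_x\delta_p\le C.\tag{13}
$$

Indeed, let $M=P^2+|q|+1$. Appendix B shows that, for some $c_0>0$,

$$
Q(\alpha)\ge2c_0\big(M+|\alpha|^{1/2}\big)-C.\tag{14}
$$

Since ${\rm Tr}\,e^{-c_0M}$ is finite and $\beta\ge1$, Eq. (11) gives $F[-c_0M]\ge-C$. Equation (8), with any fixed $\varphi$, gives $F[0]\le C$. Thus $\langle M\rangle\le C$ by Eq. (7). Appendix C derives the exponential moment from the same two bounds. Equation (13) follows from the uncertainty principle and from $\delta_x^2=(\Omega/\epsilon)\langle q^2\rangle$, $\delta_p^2=(4\epsilon/\Omega)\langle P^2\rangle$.

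The confinement in Eq. (14) owes nothing to the trap. It comes from the zero-point energy of the particle's motion relative to the bath, which grows with the local damping.

### B. Strong damping limit (slow bath)

We use the following theorem, established in Refs. [17,18] and stated in full as Theorem 1.3 of Ref. [18]. For each $n\ge2$, the lowest eigenvalue $e(\alpha)$ of $Q(\alpha)$ attains its minimum at a unique point $\alpha_n$, and $e''(\alpha_n)>0$.

Let $e_s=e(\alpha_n)$, let $\varphi_s$ be the corresponding ground state, and put $\rho_s=|\varphi_s\rangle\langle\varphi_s|$. Our first main result is that, *in the variable $q$,*

$$
\boxed{\ \|\rho-\rho_s\|_1\le C\sqrt{\eta_s},\qquad\eta_s=1-r+\frac T\epsilon+\frac{\Omega^2}{\epsilon^2}.\ }\tag{15}
$$

To prove it, let $\Pi=1-\rho_s$ and $K=c\,\Pi M\Pi$. Appendix B shows that, for small enough $c$,

$$
Q(\alpha)-e_s\ge2K+c\,w(\alpha),\qquad w=\min\{|\alpha-\alpha_n|^2,|\alpha-\alpha_n|^{1/2}\}.\tag{16}
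$$

For $\beta\ge1$ we have $\int d\alpha\,e^{-c\beta w}\le C\beta^{-1/2}$. The min-max principle gives ${\rm Tr}\,e^{-\beta K}\le1+{\rm Tr}\,e^{-cM}$. Equation (11) therefore yields

$$
F[-K]\ge e_s-\sigma^2/2-CT .
$$

On the other hand, $\langle P^2\rangle+{\rm Var}f\le e_s$ in the state $\varphi_s$, so Eq. (8) gives $F[0]\le e_s+C\eta_s$. Hence $\langle K\rangle\le C\eta_s$ by Eq. (7). Since $K\ge c\Pi$ and $\|\rho-\rho_s\|_1\le2\langle\Pi\rangle^{1/2}$, Eq. (15) follows.

If $J$ is multiplied by a factor tending to infinity, then $\epsilon\to\infty$ and, by dominated convergence, $r\to1$. *At any fixed temperature, the purity then tends to one and the width tends to zero.* The formula of Refs. [8,9] thus fails for the couplings $x^n$. This does not affect its validity for systems with finitely many levels.

The state $\varphi_s$ is not Gaussian, because its potential is not quadratic. By Hudson's theorem [20], its Wigner function is negative somewhere. Wigner functions of two states differ pointwise by at most $1/\pi$ times the trace norm of their difference. So *the exact equilibrium state is Wigner negative* once $\eta_s$ is small enough.

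### C. Large cutoff limit (fast bath)

Let $\varphi_f$ be the ground state of $P^2+q^{2n-2}$, with energy $e_f$, and define

$$
\rho_f(q,q')=\varphi_f(q)\,\varphi_f(q')\exp\Big[-\frac{(q^n-q'^n)^2}{2n^2}\Big].\tag{17}
$$

Our second main result is

$$
\boxed{\ \|\rho-\rho_f\|_1\le C\sqrt{\eta_f},\qquad\eta_f=r+\frac T\epsilon+\frac{\Omega^2}{\epsilon^2}.\ }\tag{18}
$$

We may assume $r$ small, since otherwise the bound is trivial. Observe that $\rho_f$ is the reduced state of $\psi_0=\varphi_f(q)|f(q)\rangle$, where $|z\rangle$ is a coherent state of $b$. Let

$$
h_\mu=P^2+\mu(b-f)^\dagger(b-f),\qquad\Pi=1-|\psi_0\rangle\langle\psi_0|,\qquad K=c\,\Pi(h_1+1)\Pi .
$$

Appendix D shows that ${\rm Tr}\,e^{-K}<\infty$ and that, for small $c$ and all large $\mu$,

$$
h_\mu-e_f\ge2K-C/\mu .\tag{19}
$$

Take $\theta=1/2$ in Eq. (9). The dilation $q\to\sigma^{1/n}q$ turns $B$ into $\sigma(b-f)$ and multiplies $P^2$ by $\sigma^{-2/n}\ge1$. In the dilated variable, $P^2+B^\dagger B/2r\ge h_\mu$ with $\mu=\sigma^2/2r$. Defining $K$ in that variable, we obtain

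$$
F[-K]\ge e_f-Cr-CT .
$$

Equation (8) with $\varphi=\varphi_f$ gives $F[0]\le e_f+C\eta_f$, and so $\langle K\rangle\le C\eta_f$. The joint state of particle and mode is thus within $C\sqrt{\eta_f}$ of $\psi_0$. Undoing the dilation moves the smooth, rapidly decaying vector $\psi_0$ by $O(r)$. Tracing out $b$ proves Eq. (18).

### D. Convergence of the variances

Let $*$ stand for $s$ or $f$. Then

$$
|\langle P^2\rangle-\langle P^2\rangle_*|\le C\eta_*^{1/2},\qquad|\langle q^2\rangle-\langle q^2\rangle_*|\le C\eta_*^{1/4}.\tag{20}
$$

By Eq. (12) it suffices to consider small $\eta_*$. In both cases $K\ge c\,\Pi P^2\Pi$. By the triangle inequality, $\langle P^2\rangle^{1/2}$ differs from $[\langle1-\Pi\rangle\langle P^2\rangle_*]^{1/2}$ by at most $\langle\Pi P^2\Pi\rangle^{1/2}\le C\eta_*^{1/2}$. The dilation adds only $O(r)$, and the first bound follows.

For the second, the Cauchy-Schwarz inequality bounds the difference by $(\langle q^4\rangle+\langle q^4\rangle_*)^{1/2}\|\rho-\rho_*\|_1^{1/2}$, and Eq. (12) controls $\langle q^4\rangle$.

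## V. Quadratic coupling to an Ohmic bath

We now specialize to the setting of Ref. [4]: $n=2$, $J=(m\gamma/\pi)\,\omega\Lambda^2/(\omega^2+\Lambda^2)$ and $\Gamma=2\gamma/(m\Omega^2a^2)$. With $y=\Lambda/\epsilon$, Eqs. (3) and (4) become

$$
\epsilon^2=\frac{\Gamma\Omega^2}{2\pi}G(y),\qquad G(y)=\frac{\pi y/2+y^2\log y}{1+y^2},\qquad r=\frac{yG'(y)}{G(y)}.\tag{21}
$$

### A. Strong damping limit (quadratic case)

For $\Gamma\to\infty$ we have $\epsilon\sim(\Gamma\Omega^2\Lambda/4)^{1/3}$ and $1-r\sim(2/\pi)\,y\log(1/y)$. The Feynman-Hellmann and virial identities give $\langle q^2\rangle_s=2\alpha_2$ and $\langle P^2\rangle_s=2e_s/3$. Hence

$$
\delta_x^2\sim2\alpha_2\Big(\frac{4\Omega}{\Gamma\Lambda}\Big)^{1/3},\qquad\delta_x\delta_p\to4\sqrt{\alpha_2e_s/3}\approx1.03.\tag{22}
$$

The last figure uses $\alpha_2\approx0.35$ and $e_s\approx0.57$, computed by Bonnaillie-Noël and tabulated by Helffer and Persson [17].

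### B. Large cutoff limit (quadratic case)

For $\Lambda\to\infty$ at any fixed $\Gamma>0$, we have $\epsilon^2\sim(\Gamma\Omega^2/2\pi)\log(\Lambda/\Omega)$ and $r\sim1/\log(\Lambda/\Omega)$. The limiting state is elementary:

$$
\rho_f(q,q')=\frac1{\sqrt\pi}\exp\Big[-\frac{q^2+q'^2}2-\frac{(q^2-q'^2)^2}8\Big].\tag{23}
$$

It has $\langle q^2\rangle_f=1/2$ and $\langle P^2\rangle_f=1$. Therefore

$$
\delta_x^2\sim\Big[\frac{\pi}{2\Gamma\log(\Lambda/\Omega)}\Big]^{1/2},\qquad\delta_x\delta_p\to\sqrt2 .\tag{24}
$$

The aspect ratio $\delta_p^2/\delta_x^2\sim(4\Gamma/\pi)\log(\Lambda/\Omega)$ agrees with the leading logarithm of the factor $1+2\Gamma d_{xp}$ in Ref. [4]. The uncertainty product, which there falls below the Heisenberg bound, in fact tends to $\sqrt2$. Equations (22) and (24) hold at every temperature, and show that the attainable squeezing has no bound.

### C. Aspect ratio

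For all $n$, $T$ and $J$, Appendix A proves

$$
\delta_p>\delta_x.\tag{25}
$$

Ref. [4] finds a high-temperature region with $\delta_x>\delta_p$, but its quadratic calculation uses a counterterm coefficient smaller than $\lambda$ by $m\gamma\Lambda\Omega^2/(\Lambda^2+4\Omega^2)$. This adds a negative quartic potential to Eq. (1), after which no Gibbs state exists. With the standard counterterm the region is absent.

## VI. Near-equilibrium dynamics

The exact evolution of the particle and a finite bath conserves $\Phi$, so Eq. (7) applies at all times. If the initial state has $\Phi\le F[0]+\Delta$, then *Eqs. (15) and (18) hold for $\rho(t)$ at every time, with $\eta_*$ replaced by $\eta_*+\Delta/\epsilon$*. The trial states used in Section IV have $\Delta/\epsilon\le C\eta_*$, and so stay close to their limits forever.

The same argument excludes runaway solutions for all parameters. Golden-Thompson gives $F[-H_{\rm sys}/2]\ge-T\log{\rm Tr}\,e^{-\beta H_{\rm sys}/2}$. For a particle initially uncorrelated with a thermal bath, Eq. (7) then yields

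$$
\langle H_{\rm sys}\rangle_t\le2\langle H_{\rm sys}+\lambda f^2\rangle_0+2T\log{\rm Tr}\,e^{-\beta H_{\rm sys}/2}.\tag{26}
$$

This is uniform in time and in the number of modes. The divergent fluctuations of the approximate theory [4] therefore do not occur in the model (1).

## VII. Conclusions

We have determined the equilibrium state for all power-law couplings in two regimes that the Born-Markov theory cannot reach. Two further consequences are immediate.

The trap entered the estimates of Section IV only through its positivity and its mean value in Eq. (8). Centering it at $x_0$ merely adds $m\Omega^2x_0^2/\epsilon$ to $\eta_*$. Completing the square, the results then cover $f=x+x^2/a$. In both limits the particle leaves the trap center and localizes at $x=-a/2$, where the damping vanishes.

Next, let $m\to0$ with $m\Omega^2$, $J$, $T$ and $\hbar$ fixed. Then $\epsilon\propto m^{-n/(n+1)}$ and $\eta_s\to0$. The rescaled state tends to $\rho_s$, while $\langle x^2\rangle\propto m^{-1/(n+1)}$ diverges. This contrasts with the classical Smoluchowski-Kramers limit, whose equilibrium width does not depend on the mass.

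Some questions remain open. We have not evaluated the constants $C$, and convergence in the cutoff is only logarithmic. At intermediate $r$ we have Eq. (13) but no explicit state. Finally, we have proved stability and not relaxation. For even $n$ parity is conserved, so an arbitrary initial state cannot relax to $\rho$.

## Appendix A: Virial identity and continuum limit

In the original units, tracing out the bath weights each imaginary-time path of the oscillator by $e^{-S_I}$, where [1,2]

$$
S_I=\beta\sum_l|f_l|^2\int d\omega\,\frac{J(\omega)}\omega\,\frac{\nu_l^2}{\nu_l^2+\omega^2}\ge0 .
$$

Here $\nu_l=2\pi lT$, and $f_l$ are the Fourier coefficients of $f(x(\tau))$.

Rescaling $x$ shows that $F[0]$ is invariant under $(m,J)\to(s^2m,s^{2n}J)$ at fixed $\Omega$. Differentiating at $s=1$ gives

$$
\delta_p^2-\delta_x^2=4nT\langle S_I\rangle/\Omega .\tag{A1}
$$

Since $S_I>0$ on almost every path, Eq. (25) follows.

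For continuous $J$, approximate the finite measure $J\,d\omega/\omega$ weakly by finite baths, and define $\rho$ and its moments as limits. Then $\epsilon$ and $r$ converge, and $S_I$ converges on each path. By dominated convergence, $\rho$ converges in Hilbert-Schmidt norm to a state of unit trace, hence in trace norm. The position moments and $\langle S_I\rangle$ converge for the same reason, and $\langle p^2\rangle$ converges by Eq. (A1). All our equilibrium bounds pass to the limit.

## Appendix B: Estimates for the Montgomery operator

To prove Eq. (14), we adapt the usual magnetic commutator bound (cf. [18]). Let $s(q)=q^{n-1}$ on $[-1,1]$, extended continuously by constants. Expanding $\|\psi'+s(f-\alpha)\psi\|^2\ge0$ and using $|s|\le1$ gives

$$
Q(\alpha)\ge sf'+s'(f-\alpha).
$$

Now $sf'\ge|q|^{n-1}-1$ and $|s'(f-\alpha)|\le(f-\alpha)^2+C$. Hence $2Q(\alpha)\ge|q|^{n-1}-C$. Since $n/2\le n-1$, we also have $|\alpha|^{1/2}\le(f-\alpha)^2+|q|^{n-1}+C$. Together with $Q\ge P^2$ and $Q\ge(f-\alpha)^2$, these bounds give Eq. (14).

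We turn to Eq. (16). Equation (14) and the uniqueness and nondegeneracy of the minimum imply

$$
Q(\alpha)-e_s\ge e(\alpha)-e_s\ge c\,w(\alpha).
$$

It suffices to prove also $Q(\alpha)-e_s\ge c\,\Pi M\Pi$, and to average the two inequalities. Write $\|\psi\|_M^2=\langle\psi|M|\psi\rangle$, and note that $\Pi$ is bounded in this norm. For large $|\alpha|$ the claim then follows directly from Eq. (14).

For $\alpha$ in a compact interval, decompose $\psi=z\varphi_\alpha+\chi$, where $\varphi_\alpha$ is the positive ground state of $Q(\alpha)$ and $\chi\perp\varphi_\alpha$. The spectral gap is uniformly positive on the interval. Combining it with Eq. (14), we get

$$
\langle\psi|Q(\alpha)-e_s|\psi\rangle\ge c\,|z|^2(\alpha-\alpha_n)^2+c\,\|\chi\|_M^2 .
$$

Analytic perturbation theory gives $\|\varphi_\alpha-\varphi_s\|_M\le C|\alpha-\alpha_n|$. Thus $\|\Pi\psi\|_M\le C|z||\alpha-\alpha_n|+C\|\chi\|_M$, which proves the claim.

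## Appendix C: Tails of the position distribution

Averages here refer to the periodic imaginary-time path $q(\tau)$, with $\beta\ge1$. We first bound its increments, in the spirit of Gaussian domination [21].

The operator $W=H-P^2$ commutes with $q$. For a Trotter step $d=\beta/L$, put $D=e^{-dP^2/2}e^{-dW/2}$. Then

$$
e^{sq}D^\dagger De^{-sq}=e^{ds^2}D^\dagger e^{-2idsP}D .
$$

By Hölder's inequality for Schatten norms, inserting unitaries between the factors of ${\rm Tr}(D^\dagger D)^L$ cannot increase its modulus. Letting $L\to\infty$ gives

$$
\langle e^{s[q(0)-q(\tau)]}\rangle\le e^{s^2\tau}.
$$

Let $\bar q=\int_0^1q(\tau)\,d\tau$. Hölder's inequality, with exponents $\beta/(\beta-1)$ and $\beta$, also gives

$$
\langle e^{s\bar q}\rangle=\frac{{\rm Tr}\,e^{-(\beta-1)H}e^{-(H-sq)}}{{\rm Tr}\,e^{-\beta H}}\le e^{F[0]-F[-sq]} .
$$

For $s=\pm c_0$ we have $F[-sq]\ge F[-c_0M]\ge-C$. The Cauchy-Schwarz and Jensen inequalities now yield

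$$
\langle e^{sq(0)/2}\rangle^2\le\langle e^{s\bar q}\rangle\int_0^1d\tau\,\langle e^{s[q(0)-q(\tau)]}\rangle\le C .
$$

This completes the proof of Eq. (12).

## Appendix D: A single fast mode

Equations (10) and (14), with $\sigma=1$ and $A=0$, show that ${\rm Tr}\,e^{-\beta h_1}<\infty$ for all $\beta>0$. So $h_1$ has compact resolvent, and ${\rm Tr}\,e^{-K}<\infty$ by min-max.

The operator $N=(b-f)^\dagger(b-f)$ has spectrum $\{0,1,2,\dots\}$. Its kernel consists of the vectors $\chi(q)|f(q)\rangle$. For real $z$, the derivative $\partial_z|z\rangle$ is a unit vector orthogonal to $|z\rangle$. Hence the form of $P^2$ on this kernel is that of $P^2+f'^2$ acting on $\chi$. Let $\delta>0$ be the gap of the latter operator above $e_f$.

There is a $\mu_1\ge1$ such that $\langle h_{\mu_1}\rangle\ge e_f+\delta/2$ for all unit vectors orthogonal to $\psi_0$. Otherwise we could choose violating vectors along a sequence $\mu\to\infty$. They would have bounded $\langle h_1\rangle$, so a subsequence would converge in norm. The limit would lie in $\ker N$, be orthogonal to $\psi_0$, and have $\langle P^2\rangle\le e_f+\delta/2$, contradicting the definition of $\delta$. Consequently, for small $c$,

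$$
\Pi(h_{\mu_1}-e_f)\Pi\ge2c\,\Pi(h_{\mu_1}+1)\Pi\ge2K .
$$

The vector $\xi=(P^2-e_f)\psi_0$ is normalizable. It is orthogonal to $\ker N$, by the eigenvalue equation for $\varphi_f$. Thus $|\langle\psi|\xi\rangle|\le\|\xi\|\langle N\rangle^{1/2}$ for a unit vector $\psi$. Splitting $\psi$ into $\Pi\psi$ and its component along $\psi_0$, we find for $\mu>\mu_1$

$$
\langle h_\mu-e_f\rangle\ge2\langle K\rangle+(\mu-\mu_1)\langle N\rangle-2\|\xi\|\langle N\rangle^{1/2}\ge2\langle K\rangle-\frac{\|\xi\|^2}{\mu-\mu_1}.
$$

For $\mu\ge2\mu_1$ this is Eq. (19).
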